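\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Optimal Floquet engineering of edge modes in systems of cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic driving can give a chain with nearest-neighbor hopping many protected edge modes, but the gap that protects them shrinks as their number grows. We determine the best possible balance. For any chiral-symmetric drive, the numbers of zero and $\pi$ modes and their gaps obey $N_0\Delta_0+N_\pi\Delta_\pi\le\bar h$, where $\bar h$ is the time-averaged trace norm of the hopping matrix. Giving up the gap brings no gain at leading order: in a period $T$, each number is at most $\bar hT/\pi+o(T)$ as long as the gap decays more slowly than exponentially. Both limits are sharp in the optical Raman lattice of Liu {\it et al.} [Phys. Rev. A \textbf{100}, 023622 (2019)], with hopping $v_0$ and any spin-orbit coupling $0<v_{so}\le v_0$. By modulating only the Raman phase, we realize every pair of winding numbers with arbitrarily flat bands, in a period that exceeds $\pi\max(N_0,N_\pi)/(2v_0)$ by at most a constant. For the two-dimensional version of that lattice, we prove that no waveform gives a Chern number beyond $\pm2$.
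\end{abstract}
\maketitle

\section{Introduction}
A static two-band chain with nearest-neighbor hopping has at most one protected mode at each edge. Periodic driving lifts this restriction, because the evolution over one period connects distant sites. Many edge modes have been predicted in quenched superconducting wires \cite{Tong,Bomantara} and kicked rotors \cite{Zhou}. In a chiral-symmetric chain they are counted by two winding numbers, one for the quasienergy $0$ and one for $\pi/T$ \cite{Asboth}. Optical Raman lattices \cite{LiuCheng,Wu} are a natural place to look for them, and driven topological bands have been observed there \cite{ZhangExp}.

Liu, Xiong, Zhang, and An \cite{Source} proposed to switch the Raman phase between $0$ and $\pi$. They obtained winding numbers that grow with the period in one dimension (1D), and Chern numbers from $-2$ to $2$ in two dimensions (2D). They also noted that more edge modes come with a smaller gap. How much of this loss is unavoidable was left open. Later work bounds Floquet winding numbers by the quantum geometry of the micromotion \cite{He} or of the Floquet states \cite{Raj}, which itself depends on the drive. Speed limits have been derived for pumped charge \cite{Transport}, and time-optimal drives for a single Bloch momentum \cite{Makarevich}. To our knowledge, the shortest period and the largest gaps compatible with given winding numbers have not been determined.

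In this work, we find both. We derive two bounds that hold for arbitrarily strong on-site driving, Eqs.~\eqref{gapbound} and \eqref{speed}. We then construct drives of the Raman lattice that saturate them, exactly for $v_{so}=v_0$ and asymptotically for any weaker coupling. The outcome, Eq.~\eqref{main}, is that the largest number of modes and the largest gaps are reached by the same drive. We also show that the 2D range found in Ref.~\cite{Source} cannot be enlarged by any waveform.

\section{Floquet topological phases}
Consider a chain with $n$ orbitals per site and the $T$-periodic Hamiltonian ($\hbar=1$)
\begin{equation}
H(t)=\sum_j|j\rangle\langle j|\otimes m_j(t)+\sum_j\big[|j+1\rangle\langle j|\otimes h_j(t)+\text{H.c.}\big].
\end{equation}
The matrices are bounded and piecewise continuous in time. The size of the on-site terms $m_j$ enters none of our estimates. The one-period evolution $U$ has spectral values $e^{-i\varepsilon T}$. We write $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ for the operator, Hilbert-Schmidt, and trace norms, and define for a chosen bond
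\begin{equation}
\bar h=\frac1T\int_0^T\|h(t)\|_1\,dt .
\end{equation}

Removing this bond leaves two half chains. Let $\varepsilon_l$ be their quasienergies outside the spectrum of the uncut chain, counted with multiplicity. Appendix \ref{appA} shows that
\begin{equation}
\sum_l\dist(\varepsilon_l,\text{uncut spectrum})\le2\bar h, \label{sumrule}
\end{equation}
with distances taken modulo $2\pi/T$. This requires no symmetry and allows arbitrary disorder. The same trace norm is known to bound the total bandwidth of static periodic chains \cite{Kutsenko}.

From now on the chain is translation invariant, with $H(k,t)=m+he^{-ik}+h^\dagger e^{ik}$. It is also chiral symmetric, meaning that $\Gamma H(T-t)\Gamma=-H(t)$ for an on-site unitary $\Gamma=\Gamma^\dagger$ whose eigenspaces both have dimension $n/2$. If $F$ is the evolution over the first half period, then $U=\Gamma F^\dagger\Gamma F$. In the eigenbasis of $\Gamma$ we write
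\begin{equation}
F(k)=\begin{pmatrix}A(k)&B(k)\\ *&*\end{pmatrix}.
\end{equation}
Let $\Delta_0$ and $\Delta_\pi$ be the distances from $0$ and $\pi/T$ to the bulk spectrum, so that $\Delta_0+\Delta_\pi\le\pi/T$. The identity $\Gamma(U\mp1)=F^\dagger(\Gamma F\mp F\Gamma)$ shows that the singular values of $B$ are at least $\sin(T\Delta_0/2)$, and those of $A$ at least $\sin(T\Delta_\pi/2)$. For $F\in SU(2)$ it gives $|B|=|\sin(\varepsilon T/2)|$.

When the corresponding gap is open, the invariants $\nu_0$ and $\nu_\pi$ are the winding numbers of $\det B$ and $\det A$. Each half chain then has at least $N_\beta=|\nu_\beta|$ modes at the quasienergy $\beta/T$, for $\beta=0,\pi$ (see Ref.~\cite{Asboth} and Appendix \ref{appA}). Keeping only these modes in Eq.~\eqref{sumrule} gives our first bound,
\begin{equation}
N_0\Delta_0+N_\pi\Delta_\pi\le\bar h . \label{gapbound}
\end{equation}

Equation \eqref{gapbound} leaves open whether one can obtain many more modes by accepting a small gap. Our second bound excludes this. Suppose $\|h(t)\|\le J$. For every $\eta>0$ there is a constant $C$, depending only on $\eta$ and $n$, such that
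\begin{equation}
N_\beta\le\frac{\bar hT}{\pi}+\eta JT+C\Big(1+\ln\frac{\pi}{T\Delta_\beta}\Big). \label{speed}
\end{equation}
The proof is in Appendix \ref{appB}. Its main step is that, over long times, the speed summed over all bands and averaged over $k$ cannot exceed $4\bar h/\pi$, whatever the on-site drive.

\section{Cold-atom system}
We use the tight-binding Raman lattice of Refs.~\cite{LiuCheng,Source}, with the Raman phase $\varphi(t)$ as the only time-dependent parameter. In 1D,
\begin{align}
H(k,t)={}&(m_z-2v_0\cos k)\sigma_z\nonumber\\
&+2v_{so}\sin k\,(\sigma_y\cos\varphi-\sigma_x\sin\varphi). \label{raman}
\end{align}
Here $m_z$ is the Zeeman splitting, and $v_0,v_{so}>0$ are the spin-conserving and spin-flip hoppings. Chiral symmetry with $\Gamma=\sigma_x$ holds if $\varphi(T-t)=-\varphi(t)$, so only the first half period needs to be designed.

At $\varphi=0$ the hopping matrix is $h=-v_0\sigma_z+iv_{so}\sigma_y$. Its singular values are $|v_0\pm v_{so}|$, and they do not depend on $\varphi$. Hence $\bar h=2\max(v_0,v_{so})$. In 1D we take $v_{so}\le v_0$, for which the two bounds become
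\begin{equation}
N_0\Delta_0+N_\pi\Delta_\pi\le2v_0,\quad N_\beta\le\frac{2v_0T}{\pi}+o(T). \label{ramanbounds}
\end{equation}
The second holds whenever $\ln[\pi/(T\Delta_\beta)]=o(T)$. Both remain true if the Raman amplitude (up to $v_0$) and any on-site field are modulated as well. The largest instantaneous velocity, $2v_0$, would give only the weaker estimate $v_0T$ for $N_\beta$.

For comparison, take the symmetric two-step quench of Ref.~\cite{Source} with $m_z>2v_0$. Its spectrum obeys
\begin{equation}
\cos\varepsilon T=1-2(\lambda/E)^2\sin^2(ET/2),
\end{equation}
where $\lambda=m_z-2v_0\cos k$ and $E^2=\lambda^2+4v_{so}^2\sin^2k$. For large $T$ the zero gap is closed. Since $E$ has a nondegenerate minimum at $k=0$, the sine equals $\pm1$ at some $k=O(T^{-1/2})$, and this forces $T\Delta_\pi=O(T^{-1/2})$. The transitions found in Ref.~\cite{Source} give $N_\pi=2v_0T/\pi+O(1)$. That drive therefore has the best rate in one gap, but it has no protected zero modes and $N_\pi\Delta_\pi\to0$.

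To design better drives, we move to the frame $\tilde\psi=e^{i\varphi\sigma_z/2}\psi$, in which
\begin{equation}
\tilde H=[\mu(t)-2v_0\cos k]\sigma_z+2v_{so}\sin k\,\sigma_y,\quad \mu=m_z-\dot\varphi/2. \label{rot}
\end{equation}
Any $\mu(t)$ can be produced by a suitable $\varphi(t)$, and a jump of $\varphi$ by $2\chi$ acts as a kick $e^{i\chi\sigma_z}$. The evolutions in the two frames agree up to a sign if the total change of $\varphi$ over the half period, including jumps at its ends, is a multiple of $2\pi$. For given $\mu(t)$ and kicks, this fixes $m_z$ modulo $2\pi/T$. Every construction below thus works for some constant $m_z$ within $\pi/T$ of any prescribed value. In particular, the undriven lattice may be topologically trivial.

\section{Analytical results}
\subsection{Periodic quenching in 1D case}
Our building block is an evolution with $\mu=0$ for the time
\begin{equation}
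t_c=\pi/(4v_0),
\end{equation}
followed by a phase jump of $-\pi$. Put $E=2(v_0^2\cos^2k+v_{so}^2\sin^2k)^{1/2}$ and $x=Et_c$. Then $x_0\le x\le\pi/2$ with $x_0=\pi v_{so}/(2v_0)$. The block is
\begin{align}
S&=-i\sigma_ze^{-i\tilde Ht_c}\nonumber\\
&=\frac{2\sin x}{E}(v_0\cos k+iv_{so}\sin k\,\sigma_x)-i\cos x\,\sigma_z .
\end{align}
The choice of $t_c$ makes $\cos x$ vanish like $\sin^2k$ at $k=0$ and $\pi$. We can therefore write
\begin{gather}
S=\cos\theta+i\sin\theta\,(\sigma_x\cos\gamma+\sigma_z\sin\gamma)=We^{i\theta\sigma_x}W^\dagger,\nonumber\\
W=e^{i\gamma\sigma_y/2},\qquad\tan\gamma=-\frac{x\cot x}{x_0\sin k}. \label{shift}
\end{gather}
The angle $\gamma(k)$ is smooth, odd, and periodic, with $|\gamma|<\pi/2$. The angle $\theta(k)$ is smooth and odd. It winds once across the Brillouin zone, because $\sin\theta$ has the sign of $\sin k$ and $\cos\theta$ has the sign of $\cos k$.

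At $v_{so}=v_0$ we have $S=e^{ik\sigma_x}$. This is the spin-dependent shift known from quantum walks and from sequences of tunneling $\pi$ pulses \cite{Kitagawa,Budich,Lu}. Equation \eqref{shift} shows that a weaker coupling only tilts the axis and deforms the dispersion. The time needed for one winding is unchanged. We use this in three ways.

\textbf{Case I}: \emph{Equal numbers of modes, $0<v_{so}\le v_0$.} For $N\ge1$, take $F=S^Ne^{i\pi\sigma_z/4}$. In the laboratory frame this is
\begin{equation}
\varphi(t)=2m_zt+\frac\pi2-\pi\Big\lfloor\frac t{t_c}\Big\rfloor,\quad 0<t<\frac T2, \label{explicit}
\end{equation}
with $T=\pi N/(2v_0)$ and $m_zT\equiv(N-\tfrac12)\pi$ modulo $2\pi$. In the eigenbasis of $\sigma_x$,
\begin{align}
\sqrt2A&=\cos N\theta-\sin N\theta\sin\gamma+i\sin N\theta\cos\gamma,\nonumber\\
-i\sqrt2B&=\cos N\theta+\sin N\theta\sin\gamma+i\sin N\theta\cos\gamma .
\end{align}
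Neither expression vanishes while $\gamma$ is scaled to zero, so $\nu_0=\nu_\pi=N$. The spectrum is
\begin{equation}
\cos\varepsilon T=1-2|B|^2=-\sin(2N\theta)\sin\gamma .
\end{equation}
Both $T\Delta_0$ and $T\Delta_\pi$ are therefore at least $\pi/2-\max|\gamma|$.

To find this maximum for $v_{so}<v_0$, put $\xi=(2x/\pi)^2$, so that $1-\xi\propto\sin^2k$. The product formulas for sine and cosine give $x\cot x=(1-\xi)p(\xi)$, where
\begin{equation}
p(\xi)=\prod_{j\ge1}\frac{1-\xi/(2j+1)^2}{1-\xi/(2j)^2}.
\end{equation}
The derivative of $\ln p$ is an alternating series bounded by its first term, $1/(4-\xi)\le1/3$. Hence $\tan|\gamma|\propto\sqrt{1-\xi}\,p(\xi)$ decreases with $\xi$. It is largest at $k=\pi/2$, where $|\gamma|=\pi/2-x_0$. We conclude that
\begin{equation}
N_0=N_\pi=N,\quad T=\frac{\pi N}{2v_0},\quad\Delta_0,\Delta_\pi\ge\frac{v_{so}}N. \label{caseI}
\end{equation}
At $v_{so}=v_0$ this is an equality in Eq.~\eqref{gapbound} for every $N$.

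\textbf{Case II}: \emph{Arbitrary winding numbers, $v_{so}=v_0$.} Fix $(\nu_0,\nu_\pi)\ne(0,0)$ and $\alpha\in(0,\pi/2)$, and let $N=\max(|\nu_0|,|\nu_\pi|)$. If $\nu_0+\nu_\pi$ is even, set $\kappa=0$. Otherwise set $\kappa=1$ for $\nu_0\ge0$ and $\kappa=-1$ for $\nu_0<0$. The integers
\begin{equation}
a=\frac{\nu_\pi+\nu_0-\kappa}2,\qquad b=\frac{\nu_\pi-\nu_0+\kappa}2
\end{equation}
satisfy $|a|+|b|=\max(|\nu_\pi|,|\nu_0-\kappa|)\le N$. Consider
\begin{align}
F_*&=e^{ia\theta\sigma_x}R_\kappa e^{ib\theta\sigma_x},\nonumber\\
R_\kappa&=e^{i\kappa k\sigma_x/2}e^{i\alpha\sigma_z}e^{-i\kappa k\sigma_x/2}. \label{target}
\end{align}
Its entries are
\begin{equation}
A=\cos\alpha\,e^{i(a+b)\theta},\quad B=i\sin\alpha\,e^{i(a-b)\theta+i\kappa k}.
\end{equation}
It has the prescribed winding numbers and exactly flat bands at $\varepsilon=\pm2\alpha/T$.

At $v_{so}=v_0$ every factor of $F_*$ is available. We have $e^{i\theta\sigma_x}=S$ and $e^{-i\theta\sigma_x}=\sigma_zS\sigma_z$, and $R_0$ is a kick. The operator $R_{-1}$ is the evolution with $\mu=0$ for the time $\alpha/(2v_0)<t_c$, and $R_1=\sigma_zR_{-1}\sigma_z$. The period is thus $\pi N/(2v_0)$ for even $\nu_0+\nu_\pi$, and less than $\pi(N+1)/(2v_0)$ otherwise.

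\textbf{Case III}: \emph{Arbitrary winding numbers, $0<v_{so}<v_0$.} We keep the target \eqref{target}. Equation \eqref{shift} and $e^{-i\theta\sigma_x}=\sigma_ze^{i\theta\sigma_x}\sigma_z$ bring it to the form
\begin{equation}
F_*=W_1S^{|a|}W_2S^{|b|}W_3 .
\end{equation}
Each $W_i$ is a product of factors $W$, $W^\dagger$, $R_\kappa$, and $\pm i\sigma_z$. It depends only on $\alpha$, $\kappa$, and the signs of $a$ and $b$, and it obeys $W_i(-k)=\sigma_zW_i(k)\sigma_z$.

Appendix \ref{appC} proves that any continuous periodic $SU(2)$-valued function with this symmetry can be approximated, uniformly in $k$, by a phase modulation of finite duration. We replace each $W_i$ by such a pulse with error at most $\epsilon$. The powers of $S$ are exact, so $\|F-F_*\|\le3\epsilon$ for all $a$ and $b$. For $3\epsilon<\min(\sin\alpha,\cos\alpha)$ the winding numbers are unchanged, and the eigenphases of $U$ move by $O(\epsilon)$. The total duration of the pulses is bounded independently of $N$. Since $F$ depends continuously on $\varphi$ in the $L^1$ norm, the waveform may also be replaced by a finite sequence of quenches.

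We can now state the main result. \emph{Let $0<v_{so}\le v_0$, $0<\alpha<\pi/2$, and $\eta>0$. There is a time $T_0$ such that every nonzero pair $(\nu_0,\nu_\pi)$ is realized by a modulation of the Raman phase with}
\begin{equation}
T\le\frac{\pi\max(|\nu_0|,|\nu_\pi|)}{2v_0}+T_0,\quad\big||\varepsilon(k)T|-2\alpha\big|\le\eta \label{main}
\end{equation}
\emph{for all $k$.} By Eq.~\eqref{speed}, no drive is faster at leading order, even if its gaps decay as $e^{-o(N)}$. The constant $2v_0$ in the first of Eqs.~\eqref{ramanbounds} is also optimal for every such $v_{so}$. It is approached by taking $N_0=N_\pi\to\infty$ and then $\eta\to0$, for any $\alpha$, so the two gaps can share it in any ratio.

\subsection{Periodic quenching in 2D case}
The 2D lattice of Ref.~\cite{Source} has
\begin{align}
H={}&[m_z-2v_0(\cos k_x+\cos k_z)]\sigma_z\nonumber\\
&+2v_{so}e^{-i\varphi\sigma_z/2}(\sin k_z\,\sigma_x+\sin k_x\,\sigma_y)e^{i\varphi\sigma_z/2}.
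\end{align}
We let $m_z$, $v_0$, $v_{so}$, and $\varphi$ all be arbitrary periodic functions of time. If both gaps are open, then $U=\cos\varepsilon T-i\sin\varepsilon T\,\mathbf n\cdot\pmb\sigma$ with a smooth unit vector $\mathbf n(\mathbf k)$. Up to a sign, the Chern number $\mathcal C$ is the degree of $\mathbf n$.

Write $\sin k_z+i\sin k_x=\rho e^{i\zeta}$. A rotation about $z$ by $-\zeta$ turns $H$ into a function of $\rho$ and $\cos k_x+\cos k_z$ alone. Hence $\mathbf n$ is the rotation by $\zeta$ of a unit vector $\mathbf n'$ that is even under $k_x\to-k_x$. Let $\Omega$ and $\Omega'$ be the area forms of $\mathbf n$ and $\mathbf n'$. Away from the four points $\mathbf K\in\{0,\pi\}^2$,
\begin{equation}
\Omega=\Omega'-dn_z\wedge d\zeta .
\end{equation}
The last term is integrable, and hence so is $\Omega'$. The integral of $\Omega'$ vanishes because the reflection reverses orientation. Stokes' theorem then gives
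\begin{equation}
|\mathcal C|=\frac12\Big|\sum_{\mathbf K}e^{i(K_x+K_z)}n_z(\mathbf K)\Big|\le2 .
\end{equation}
The range found for a two-step quench in Ref.~\cite{Source} is therefore the full range of this lattice. Larger Chern numbers require terms outside this family, for example unequal couplings in the two directions. A drive that breaks the rotation symmetry was used in Ref.~\cite{Shi} to enlarge the 2D winding numbers.

\section{Discussion and Conclusion}
The protocol \eqref{explicit} needs a fixed Raman intensity, a constant phase ramp, and a phase flip after every interval $t_c$. Take $v_0=0.15E_r$ and $v_{so}=0.05E_r$, with $E_r$ the recoil energy, as in one example of Ref.~\cite{Source}. Equation \eqref{caseI} then gives ten zero modes and ten $\pi$ modes per edge at $T\simeq33.3\pi/E_r$, with both gaps at least $0.005E_r$. By Eq.~\eqref{gapbound}, no drive with these mode numbers can make both gaps exceed $0.015E_r$.

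Our results concern noninteracting atoms in the tight-binding model. Cases I and II are explicit, whereas Case III proves that suitable pulses exist without estimating $T_0$. For $v_{so}>v_0$, our protocols apply after the Raman intensity is lowered. In that regime we have shown only that the optimal rate $N/T$ lies between $2v_0/\pi$ and $2v_{so}/\pi$.

In summary, the trace norm of the hopping matrix limits both the product of mode number and gap and the number of modes produced per period. The 1D Raman lattice reaches the two limits together through phase control alone. For $0<v_{so}\le v_0$, the optimal rate is $2v_0/\pi$ modes per gap per unit time, independent of the strength of the spin-orbit coupling.

\appendix
\section{Edge spectrum of a cut chain}\label{appA}
This appendix proves Eq.~\eqref{sumrule} and recalls how the winding numbers count edge modes.

We first need a form of Krein's trace formula; see Ref.~\cite{Kato} for the self-adjoint analog of the resulting inequality. Let $U_s$, $0\le s\le1$, be unitaries with $\partial_sU_s=iG_sU_s$ and $G_s$ of trace class. Then the eigenvalues $z_l$ of $U_1$ outside the spectrum of $U_0$ satisfy
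\begin{equation}
\sum_l\dist(z_l,\operatorname{spec}U_0)\le\int_0^1\|G_s\|_1ds, \label{krein}
\end{equation}
where distance is arc length. Indeed, for every integer $j$ we have $\partial_s\Tr(U_s^j-U_0^j)=ij\Tr(U_s^jG_s)$. Summing a Fourier series gives, for smooth $f$ on the unit circle,
\begin{equation}
\Tr[f(U_1)-f(U_0)]=\int_0^1\Tr[f'(U_s)G_s]\,ds,
\end{equation}
where $f'$ is the angular derivative. Choose $f\ge0$ with $|f'|\le1$, vanishing near $\operatorname{spec}U_0$. Since $U_1-U_0$ is compact, the left side is the finite sum $\sum_lf(z_l)$. Letting $f$ tend to the distance function proves Eq.~\eqref{krein}.

Now let $H_c(t)$ be the part of $H(t)$ on the chosen bond, so that $\|H_c\|_1=2\|h\|_1$. Let $U_s$ be the one-period evolution of $H-sH_c$. Duhamel's formula gives $G_s=\int_0^TU_s(T,t)H_c(t)U_s(T,t)^\dagger dt$, whence $\|G_s\|_1\le2T\bar h$. Equation \eqref{sumrule} follows.

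On a half chain, the block $B$ is a compact perturbation of the Toeplitz operator with symbol $B(k)$. Its index is $\pm\nu_0$, so $\dim\ker B+\dim\ker B^\dagger\ge N_0$. If $\psi\in\ker B$, then $\psi$ and $F\psi$ both have $\Gamma=-1$. If $F\psi\in\ker B^\dagger$, both have $\Gamma=+1$. In either case $U\psi=\Gamma F^\dagger\Gamma F\psi=\psi$. The same argument for $A$ gives $N_\pi$ vectors with $U\psi=-\psi$.

\section{Bound on the winding numbers}\label{appB}
Here we prove Eq.~\eqref{speed}. We set $J=1$, and all implicit constants depend only on $n$. Brackets $\langle\cdot\rangle$ denote the average over $k$, and $\tr$ is the trace over orbitals.

For a time interval $[t_0,t_1]$, let $F(t)$ be the evolution from $t_0$, and put $F=F(t_1)$. With $V=\partial_kH$, define the displacement and the hopping action
\begin{equation}
D(k)=\int_{t_0}^{t_1}F(t)^\dagger VF(t)\,dt,\quad I=\int_{t_0}^{t_1}\|h\|_1dt .
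\end{equation}
We have $\|V\|\le2$ and $\|\partial_kV\|\le2$, and hence $\|\partial_kF(t)\|\le2(t-t_0)$, regardless of the on-site terms.

\textbf{Step I}: \emph{Transport across one bond.} Let $P$ project on the sites $j\ge1$. Let $g$ be a translation-invariant Hermitian operator with $\|g\|\le1$. We claim that
\begin{equation}
\langle\tr gD\rangle\le\frac4\pi I+\sqrt{\frac I2}\Big(\|[P,g]\|_2+\|[P,FgF^\dagger]\|_2\Big). \label{pump}
\end{equation}
Put $P'=F^\dagger PF$, $X=P'-P$, and $Y=P'+P-1$. These satisfy $XY=-YX$ and $X^2+Y^2=1$ \cite{Avron}. We have $X=\int F(t)^\dagger i[H,P]F(t)\,dt$, and $i[H,P]$ is the current through one bond, with trace norm $2\|h\|_1$. It follows that
\begin{equation}
\|X\|_2^2\le\|X\|_1\le2I,\qquad\Tr gX=\langle\tr gD\rangle .
\end{equation}

The unitary $Z=(2P'-1)(2P-1)$ starts from the identity at $t_1=t_0$, and its generator has trace norm $4\|h\|_1$. By Eq.~\eqref{krein}, the absolute values of its eigenphases sum to at most $4I$. Since $Z-1=2X(2P-1)$, the singular values of $X$ are $\sin\vartheta_l$, where $2\vartheta_l\in[0,\pi]$ are these absolute values. Thus $\sum_l\vartheta_l\le2I$.

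We split $X=X(1-|Y|)+X|Y|$, where $|Y|=\sqrt{1-X^2}$. Convexity gives $1-\cos\vartheta\le2\vartheta/\pi$ on $[0,\pi/2]$, so
\begin{equation}
|\Tr gX(1-|Y|)|\le\sum_l\sin\vartheta_l(1-\cos\vartheta_l)\le\frac4\pi I .
\end{equation}
For the other part, anticommutation gives $X|Y|=\frac12[X\sgn Y,Y]$. Therefore
\begin{equation}
|\Tr gX|Y||=\tfrac12|\Tr([Y,g]X\sgn Y)|\le\tfrac12\|[Y,g]\|_2\|X\|_2 .
\end{equation}
Together with $\|[P',g]\|_2=\|[P,FgF^\dagger]\|_2$, this proves Eq.~\eqref{pump}.

\textbf{Step II}: \emph{Mean speed.} We claim that for every $\eta>0$ there is an $L\ge1$, depending only on $\eta$ and $n$, such that every drive of duration $L$ obeys
\begin{equation}
\langle\|D\|_1\rangle\le\frac4\pi I+\eta L . \label{meanspeed}
\end{equation}
The idea is to find a time scale on which the velocity is nearly constant. On that scale, $g\approx\sgn D$ has small commutators in Eq.~\eqref{pump}.

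For a matrix function $u(k)$, write $|u|_*=\langle\|u\|_2^2\rangle^{1/2}$. If $u_r$ are its Fourier coefficients, the Cauchy-Schwarz inequality gives
\begin{equation}
\|[P,u]\|_2^2=\sum_r|r|\,\|u_r\|_2^2\le|u|_*\,|\partial_ku|_* . \label{interp}
\end{equation}
Take $L=M^Q$ with integers $M\ge2$ and $Q\ge1$. Let $w_q(t)$ be the average of $w(t)=F(t)^\dagger VF(t)$ over consecutive intervals of length $M^q$. The differences $w_q-w_{q+1}$ are mutually orthogonal in $L^2(dt\,dk)$, and $|w|_*^2\le4n$. Hence for some $q<Q$ the time average of $|w_q-w_{q+1}|_*^2$ is at most $4n/Q$.

Put $\ell=M^q$, and divide the drive into blocks of length $M\ell$. In each block, let $e$ be the largest value of $|w_q-w_{q+1}|_*$ over its $M$ subintervals. The average of $e^2$ over the blocks is at most $4nM/Q$.

Fix one block, with evolution $F_b$, displacement $D_b$, and action $I_b\le nM\ell$. Referring the evolution to the start of the block conjugates $w$ by a fixed unitary $k$-dependent matrix and preserves $e$. Let $u=D_b/(M\ell)$, and let $u_-$ and $u_+$ be the averages of $w$ over the first and last subintervals. Then $|u-u_\pm|_*\le e$. The $k$ derivatives of $u$ and $F_buF_b^\dagger$ are $O(M\ell)$. Those of $u_-$ and $F_bu_+F_b^\dagger$ are only $O(\ell)$, because they involve evolution over a single subinterval.

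For $\delta>0$, let $\Theta(x)=\max[-1,\min(1,x/\delta)]$. As a function of Hermitian matrices, $\Theta$ has Lipschitz constant $1/\delta$ in the Hilbert-Schmidt norm. Choose $g=\Theta(u)$, so that $\tr gu\ge\|u\|_1-n\delta$. Applying Eq.~\eqref{interp} separately to $\Theta(u_-)$ and to $\Theta(u)-\Theta(u_-)$ gives
\begin{equation}
\|[P,g]\|_2=O\big(\sqrt{\ell/\delta}+\sqrt{eM\ell}/\delta\big).
\end{equation}
The same estimate holds for $F_bgF_b^\dagger=\Theta(F_buF_b^\dagger)$, by comparison with $\Theta(F_bu_+F_b^\dagger)$. Equation \eqref{pump} now yields
\begin{equation}
\langle\|D_b\|_1\rangle\le\frac4\pi I_b+M\ell\;O\Big(\delta+\frac1{\sqrt{\delta M}}+\frac{\sqrt e}\delta\Big).
\end{equation}
The total displacement is a sum of unitary conjugates of the $D_b$. By H\"older's inequality, the block average of $\sqrt e$ is at most $(4nM/Q)^{1/4}$. Choosing first $\delta$ small, then $M$ large, and then $Q$ large proves Eq.~\eqref{meanspeed}.

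\textbf{Step III}: \emph{Complex momentum.} We use Jensen's formula, in the spirit of Herman's method for Lyapunov exponents \cite{Herman}. Let $F$ again be the half-period evolution. The function $\det B(k)$ is entire and periodic, so $\langle\ln|\det B(k+iy)|\rangle$ is convex in $y$, with slope $-\nu_0$ at $y=0$. On the real axis $|\det B|\ge(T\Delta_0/\pi)^{n/2}$. Moreover, $\det B$ is a matrix element of the exterior power $\wedge^{n/2}F$. For a suitable sign of $y$ we therefore have
\begin{equation}
N_0|y|\le\big\langle\ln\|\wedge^{n/2}F(k+iy)\|\big\rangle+\frac n2\ln\frac\pi{T\Delta_0}. \label{jensen}
\end{equation}

Divide the half period into intervals of length $L$ and one shorter remainder. Take $|y|=\eta/L$ with $\eta\le1$. Since $H(k+iy)=H(k)+iyV+O(y^2)$, the Dyson series in the interaction picture of $H(k)$ gives, on the $j$th interval,
\begin{equation}
F_j(k+iy)=F_j(k)\,[1+yD_j+O(y^2L^2)].
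\end{equation}
The norm of an exterior power is the product of the largest singular values, and $\|yD_j\|\le2$. Hence $\ln\|\wedge^{n/2}F_j(k+iy)\|$ is at most $\tr(yD_j)_++O(y^2L^2)$, where the subscript denotes the positive part. Because $\langle\tr V\rangle=0$, the average of this trace is $|y|\langle\|D_j\|_1\rangle/2$.

We insert these estimates into Eq.~\eqref{jensen} by submultiplicativity. We use Eq.~\eqref{meanspeed} on the full intervals and $\|D_j\|_1\le2nL$ on the remainder. By chiral symmetry, the action of the half period is $\bar hT/2$. The result is
\begin{equation}
N_0\le\frac{\bar hT}\pi+O(\eta T+L)+\frac{nL}{2\eta}\ln\frac\pi{T\Delta_0}.
\end{equation}
Rescaling $\eta$ gives Eq.~\eqref{speed}. For $N_\pi$, replace $B$ by $A$.

\section{Synthesis of the fixed pulses}\label{appC}
This appendix proves the approximation property used in Case III. We follow the method of ensemble control, which combines spin echoes with commutators \cite{Li,Beauchard} and uses adiabatic inversion \cite{Leghtas}. An extra argument is needed because our coupling vanishes at $k=0$ and $\pi$.

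Set $2v_0=1$, so that $\tilde H=\lambda\sigma_z+s\sigma_y$ with $\lambda=\mu-\cos k$ and $s=(v_{so}/v_0)\sin k$. Implicit constants depend only on $v_{so}/v_0$. By the symmetry under $k\to-k$, it suffices to consider $k\in[0,\pi]$. Let $\mathcal W$ be the group of continuous maps $[0,\pi]\to SU(2)$ that are diagonal at both ends. Let $\mathcal G\subset\mathcal W$ be the uniform closure of the finite products of kicks and evolutions under $\tilde H$. It is a semigroup, and we must show that $\mathcal G=\mathcal W$.

Conjugation by a kick reverses the sign of $s$. The Trotter formula therefore puts $\Phi(t)=e^{it\cos k\,\sigma_z}$ in $\mathcal G$ for $t\ge0$.

\textbf{Step I}: \emph{A traceless flip.} For small $\epsilon$, let $w=\epsilon^2$. We construct $K\in\mathcal G$ whose trace is $O(\epsilon)$ for all $k$ and whose diagonal entries are $O(\epsilon)$ when $\sin k\ge w$. Sweep $\mu$ from $-1/\epsilon$ to $1/\epsilon$ at the rate
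\begin{equation}
\dot\mu=\epsilon(d^2+w^2),\qquad d=\big||\mu|-1\big|,
\end{equation}
a schedule of the local adiabatic type \cite{Roland}. Its duration $t_s$ is at most $2\pi/(\epsilon w)$, so $t_sw^2=O(\epsilon)$. Call the resulting evolution $K_0$.

Suppose first that $\sin k\ge w$, and put $E^2=\lambda^2+s^2$. From $d\le|\lambda|+\sin^2k$ we get $d^2+w^2=O(E^2)$. In the instantaneous eigenbasis the Hamiltonian is $E(\sigma_z\pm q\sigma_x)$, with $q=s\dot\mu/(2E^3)$. A further rotation by $\arctan q$ diagonalizes it up to a term of norm at most $|\dot q|/2$. The transition amplitude is thus at most $\max|q|+\frac12\int|dq|$. We have
\begin{equation}
q=O(\epsilon),\quad\frac{dq}{d\mu}=O\Big(\frac{\epsilon s}{E^2}\Big),\quad\int\frac{s\,d\mu}{E^2}\le\pi,
\end{equation}
so this amplitude is $O(\epsilon)$. The direction of the field goes from $-z$ to $+z$, up to angles $O(\epsilon)$. Hence the diagonal entries of $K_0$ are $O(\epsilon)$.

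Suppose next that $\sin k<w$ and $k$ is near $0$. Replacing $\cos k$ by $1$ changes $K_0$ by $O(t_sw^2)=O(\epsilon)$. During the part $0\le\mu\le2$ of the sweep, $\lambda$ is then odd in time about the midpoint. This part has the form $K_1=K_2\sigma_zK_2^\dagger\sigma_z$, where $K_2$ is its second half. Consequently $\tr(\sigma_zK_1)=0$, and $K_1=1$ at $s=0$.

On the two remaining parts, $|\lambda|\ge1$. There the field direction stays within $O(w)$ of the $z$ axis and varies monotonically, and $E-|\lambda|=O(w^2)$. Setting $s=0$ on these parts costs $O(w+t_sw^2)$. Thus
\begin{equation}
K_0(k)=e^{i\chi_1\sigma_z}K_1e^{i\chi_2\sigma_z}+O(\epsilon),
\end{equation}
where $e^{i(\chi_1+\chi_2)\sigma_z}=K_0(0)$. The same argument applies near $k=\pi$, using the part $-2\le\mu\le0$.

Finally, choose $\chi$ and $t\in[0,\pi]$ so that $K=e^{i\chi\sigma_z}\Phi(t)K_0$ belongs to $\{\pm i\sigma_z\}$ at both $k=0$ and $k=\pi$. This is possible because $\Phi(t)$ has opposite phases at these two points. Near either point, $\tr K=\pm i\tr(\sigma_zK_1)+O(\epsilon)=O(\epsilon)$. The operator $K$ has the required properties.

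\textbf{Step II}: \emph{Reversal of the hopping.} The Cayley-Hamilton theorem gives $K^2=-1+O(\epsilon)$ for all $k$. For $\sin k\ge w$, the flip gives $K\Phi(\pi)=\Phi(-\pi)K+O(\epsilon)$. For $\sin k<w$ the same relation holds because $\Phi(\pm\pi)=-1+O(w^2)$. Uniformly in $k$, then,
\begin{equation}
K\Phi(\pi)K=-\Phi(-\pi)+O(\epsilon).
\end{equation}
Since $-1$ is a kick, we obtain $\Phi(-\pi)\in\mathcal G$. Hence $\Phi(t)\in\mathcal G$ for all real $t$.

\textbf{Step III}: \emph{Commutators.} Consider the continuous Hermitian functions $G(k)$ for which $e^{itG}\in\mathcal G$ for all real $t$. By the Trotter and commutator product formulas, they form a uniformly closed real Lie algebra. It contains $\sigma_z$ and $\cos k\,\sigma_z$. Subtracting the latter from $\tilde H$ and conjugating by kicks shows that it also contains $\sin k\,\sigma_x$ and $\sin k\,\sigma_y$.

For every polynomial $f$, commutators now give $f(\cos k)\sin k\,\sigma_{x,y}$, and then $f(\cos k)\sin^2k\,\sigma_z$. By the Weierstrass theorem, the algebra contains every continuous traceless Hermitian function that is diagonal at both ends. Thus $\mathcal G$ contains a neighborhood of the identity in $\mathcal W$.

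The group $\mathcal W$ is connected. Indeed, multiplication by a suitable $e^{i\chi(k)\sigma_z}$ turns any element into a loop based at the identity, and $SU(2)$ is simply connected. Every element of $\mathcal W$ is therefore a finite product of elements near the identity, and $\mathcal G=\mathcal W$.

\begin{thebibliography}{99}
\bibitem{Tong} Q.-J. Tong, J.-H. An, J. Gong, H.-G. Luo, and C. H. Oh, Phys. Rev. B \textbf{87}, 201109(R) (2013).
\bibitem{Bomantara} R. W. Bomantara and J. Gong, arXiv:1912.03827.
\bibitem{Zhou} L. Zhou and J. Gong, Phys. Rev. A \textbf{97}, 063603 (2018).
\bibitem{Asboth} J. K. Asb\'oth, B. Tarasinski, and P. Delplace, Phys. Rev. B \textbf{90}, 125143 (2014).
\bibitem{LiuCheng} X.-J. Liu, Z.-X. Liu, and M. Cheng, Phys. Rev. Lett. \textbf{110}, 076401 (2013).
\bibitem{Wu} Z. Wu {\it et al.}, Science \textbf{354}, 83 (2016).
\bibitem{ZhangExp} J.-Y. Zhang {\it et al.}, Phys. Rev. Lett. \textbf{130}, 043201 (2023).
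\bibitem{Source} H. Liu, T.-S. Xiong, W. Zhang, and J.-H. An, Phys. Rev. A \textbf{100}, 023622 (2019); arXiv:1904.01950.
\bibitem{He} P. He, J.-T. Wang, J. Gong, and H.-T. Ding, arXiv:2602.00569.
\bibitem{Raj} A. Raj, J. Mitscherling, and B. Trauzettel, arXiv:2608.13649.
\bibitem{Transport} \emph{Optimal-transport bounds on the quantum geometric response}, arXiv:2612.21753.
\bibitem{Makarevich} A. Makarevich, M. Mazanov, A. A. Stepanenko, and M. A. Gorlach, arXiv:2612.38197.
\bibitem{Kutsenko} A. A. Kutsenko, arXiv:1007.5412.
\bibitem{Kitagawa} T. Kitagawa, M. S. Rudner, E. Berg, and E. Demler, Phys. Rev. A \textbf{82}, 033429 (2010).
\bibitem{Budich} J. C. Budich, Y. Hu, and P. Zoller, Phys. Rev. Lett. \textbf{118}, 105302 (2017).
\bibitem{Lu} M. Lu, G. H. Reid, A. R. Fritsch, A. M. Pi\~neiro, and I. B. Spielman, arXiv:2202.05033.
\bibitem{Shi} K. Shi, X. Zhang, and W. Zhang, arXiv:2401.01250.
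\bibitem{Kato} T. Kato, Commun. Math. Phys. \textbf{111}, 501 (1987).
\bibitem{Avron} J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. \textbf{120}, 220 (1994).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{Li} J.-S. Li and N. Khaneja, Phys. Rev. A \textbf{73}, 030302(R) (2006).
\bibitem{Beauchard} K. Beauchard, J.-M. Coron, and P. Rouchon, arXiv:0903.2720.
\bibitem{Leghtas} Z. Leghtas, A. Sarlette, and P. Rouchon, arXiv:1012.5429.
\bibitem{Roland} J. Roland and N. J. Cerf, Phys. Rev. A \textbf{65}, 042308 (2002).
\end{thebibliography}
\end{document}
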